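# A short proof of the additive approximation scheme for target load balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchem, Rohwedder, Vredeveld and Wiese showed that load balancing with $K$ distinct target intervals can be solved with additive error $\varepsilon p_{\max}$ in time $m^{K+1}n^{O(1/\varepsilon)}$. Their proof solves a mixed-integer relaxation and rounds it by local search. We prove the same theorem with no relaxation and no local search. A short induction shows that every schedule can be made *nested* while changing each load only slightly. A three-line recurrence then searches all nested schedules.

## 1. Introduction

In the *target load balancing problem* we are given a set $J$ of $n$ jobs with sizes $p_j>0$, and $m$ machines of $K$ types. There are $m_r\ge 1$ machines of type $r$, each with target interval $[\ell_r,u_r]$. A *schedule* assigns each job to a machine. The *load* of a machine is the total size of its jobs. A schedule is *feasible* if every load lies in its target interval.

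Write $p_{\max}=\max_j p_j$ and $p(X)=\sum_{j\in X}p_j$. We assume $n\ge2$ and $0<\varepsilon\le1$.

**Theorem 1** (Buchem, Rohwedder, Vredeveld, Wiese [1, Theorem 12]). *There is an algorithm with running time $m^{K+1}n^{O(1/\varepsilon)}$ that either correctly reports that no feasible schedule exists, or finds a schedule in which every machine of type $r$ has load in $[\ell_r-\varepsilon p_{\max},\,u_r+\varepsilon p_{\max}]$.*

The case $K=1$ yields additive approximation schemes for makespan minimization, the Santa Claus problem and envy minimization on identical machines [1]. The difficulty is that a machine may hold many jobs. Rounding the sizes to $O(1/\varepsilon)$ values can therefore change its load by far more than $\varepsilon p_{\max}$.

### Previous work

The proof in [1] groups the jobs into size classes. It then introduces the *slot-MILP*, in which jobs are assigned fractionally but each machine receives an integral number of jobs from each class. There are four main steps.

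1. An exchange argument with a potential function orders the machines so that the average job sizes are monotone in all classes at once.
2. A dynamic program finds the job counts and approximate averages.
3. A second exchange procedure turns these into a fractional assignment.
4. A two-stage local search rounds that assignment. It is analysed through breadth-first-search distances and another potential function.

The later work we know of builds on this machinery. Inoue and Kobayashi [3] use Theorem 1 as a subroutine. Jansen, Kahler and Zwanger [4] adapt the slot-MILP approach to high-multiplicity inputs. Jansen, Ohnesorge and Schumacher [5] obtain time $2^{2^{O(1/\varepsilon)}}|I|^{O(1)}$ for the three objectives above, where $|I|$ is the input length. That bound is incomparable with Theorem 1. They solve the slot-MILP with a general algorithm for integer cones and then apply the local search of [1].

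### What is new

We prove Theorem 1 with the same error and running time, for every $K$. The four steps are replaced by one existence statement about integral schedules (Lemma 2) and a dynamic program that outputs the schedule directly. No fractional assignment appears. Lemma 2 is used only in the analysis, so it needs no running-time bound.

The only outside result we use is fast multiplication [6]: two polynomials of degree less than $R$ with coefficients in $\{0,1\}$ can be multiplied in time $R\log^{O(1)}R$. It serves only to bring the factor $m^{2K}$ down to $m^{K+1}$, and it is not needed for $K=1$.

The size classes and the idea of preserving each machine's job count in each class come from [1]. So does the comparison of a set of machines with the smallest jobs it could hold. Our induction follows the pattern of the Halmos–Vaughan proof of Hall's theorem [2]: split along a tight set if there is one, and otherwise assign one item.

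## 2. Every schedule is close to a nested one

Fix a positive integer $d$ and let $w=p_{\max}/d$. For $k=1,\dots,d$, the *class* $J_k$ consists of the jobs with size in $((k-1)w,kw]$. Sizes in one class thus differ by at most $w$. Order each class by nondecreasing size, breaking ties in a fixed way.

A *box* is a set of jobs that consists of one run of consecutive jobs from each class. Runs may be empty. The set $J$ is a box, and there are at most $(n+1)^{2d}$ boxes.

We consider schedules of boxes in which one machine is distinguished as the *root*. Such a schedule is *nested* if it can be built by the following operations, with the set of scheduled jobs being a box after every operation.

- **Start.** Put a box on a single machine, which is the root.
- **Add.** Give one more job to the root of a nested schedule.
- **Join.** Take the union of two nested schedules with disjoint jobs and disjoint machines. Keep one of their two roots as the root.

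For example, with one class and two machines, one machine may take a run from the middle while the root takes both ends.

**Lemma 2.** *Consider any schedule of $J$ and any machine $a$ in it. There is a nested schedule of $J$ on the same machines, with root $a$, in which every machine has the same number of jobs from each class as before and every load has changed by at most $w$.*

**Proof.** We prove a more general statement by induction. A *request* consists of a box $X$, a nonempty set $M$ of machines, and for each $i\in M$ a real *target* $t_i$ and integer *quotas* $y_{i1},\dots,y_{id}\ge0$. We require $\sum_{i\in M}y_{ik}=|X\cap J_k|$ for every $k$.

For $S\subseteq M$, let $X_S$ consist of the first $\sum_{i\in S}y_{ik}$ jobs of $X\cap J_k$, for every $k$. This is the lightest way to fill the quotas of $S$. Define

$$
g(S)=\sum_{i\in S}t_i-p(X_S),\qquad \mu=\min_{S\subseteq M}g(S).
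$$

Call $S$ *tight* if $g(S)\le\mu+w$.

> **Claim.** If $\emptyset$ and $M$ are tight, then for every $a\in M$ there is a nested schedule of $X$ on $M$ with root $a$ that meets all quotas exactly and all targets to within $w$.

The claim implies the lemma. Take $X=J$, and let the quotas and targets be the job counts and loads of the given schedule. The machines in any set $S$ carry total load at least $p(X_S)$, so $g(S)\ge0$. Since $g(\emptyset)=g(M)=0$, both $\emptyset$ and $M$ are tight.

We prove the claim by induction on $|X|+|M|$.

*Case 1: $M=\{a\}$.* Start with $X$ on $a$. Both $g(\emptyset)$ and $g(M)$ lie in $[\mu,\mu+w]$, so

$$
|t_a-p(X)|=|g(M)-g(\emptyset)|\le w .
$$

*Case 2: some set $S$ other than $\emptyset$ and $M$ is tight.* Split the request in two, keeping all quotas and targets. The machines $S$ get the box $X_S$, and the machines $M\setminus S$ get the box $X\setminus X_S$.

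For $T\subseteq S$ we have $(X_S)_T=X_T$. For $T\subseteq M\setminus S$ we have $(X\setminus X_S)_T=X_{S\cup T}\setminus X_S$. The functions $g_1,g_2$ of the two new requests are therefore

$$
g_1(T)=g(T)\quad(T\subseteq S),\qquad\quad g_2(T)=g(S\cup T)-g(S)\quad(T\subseteq M\setminus S).
$$

Their minima are at least $\mu$ and $\mu-g(S)$, respectively. So the first request satisfies the hypothesis of the claim because $\emptyset$ and $S$ are tight for $g$. The second does because $S$ and $M$ are tight for $g$.

Apply induction to both, using root $a$ in the request that contains $a$ and any root in the other. Join the two schedules, keeping the root $a$.

*Case 3: $|M|\ge2$, and only $\emptyset$ and $M$ are tight.* Machine $a$ has a positive quota. Otherwise $X_{\{a\}}=\emptyset$ and $X_{M\setminus\{a\}}=X$, so

$$
g(\{a\})+g(M\setminus\{a\})=g(\emptyset)+g(M)\le2(\mu+w),
$$

and one of $\{a\}$ and $M\setminus\{a\}$ would be tight.

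Choose $k$ with $y_{ak}\ge1$, and let $j$ be the first job of $X\cap J_k$. Form a request on the box $X\setminus\{j\}$ by decreasing $y_{ak}$ by $1$ and $t_a$ by $p_j$. Its function $g'$ compares with $g$ as follows.

- If $S=\emptyset$, then $g'(S)=g(S)=0$.
- If $a\in S$, then $X_S$ loses exactly the job $j$ and the total target of $S$ drops by $p_j$. So $g'(S)=g(S)$.
- If $S\ne\emptyset$ and $a\notin S$, then $X_S$ either stays the same or has $j$ replaced by another job of class $k$. Since $S$ was not tight, $g'(S)\ge g(S)-w>\mu$.

Thus $\min g'\ge\mu$, while the values at $\emptyset$ and $M$ are unchanged. Both sets remain tight. Apply induction with root $a$, and Add the job $j$. This increases the load of $a$ by $p_j$, which is the amount removed from its target. ∎

The error does not accumulate because Cases 2 and 3 are exact. Each machine incurs an error only once, in Case 1.

## 3. Proof of Theorem 1

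### Making loads integral

Let $d=\lceil2/\varepsilon\rceil$. Scale all sizes and intervals so that $p_{\max}=nd$. Then $w=n$ and $2n\le\varepsilon p_{\max}$.

Let $q_j=\lceil p_j\rceil\ge1$. The *rounded load* of a machine with job set $A$ is $q(A)=\sum_{j\in A}q_j$. It is an integer in $\{0,\dots,n^2d\}$, and $p(A)\le q(A)\le p(A)+n$. Call a machine of type $r$ *good* if its rounded load lies in

$$
I_r=[\ell_r-n,\;u_r+2n].
$$

Two facts follow for a machine of type $r$.

- **(A)** If it is good, its load lies in $[\ell_r-2n,\,u_r+2n]$, which meets the guarantee of Theorem 1.
- **(B)** If its load lies in $[\ell_r-w,\,u_r+w]$, it is good.

### The table

Machines of the same type are interchangeable, so we record only how many of each type are used. Let $C=\prod_{r=1}^K\{0,\dots,m_r\}$. For a box $X$ and an integer $0\le L\le n^2d$, let $D(X,L)$ be the set of all $c\in C$ for which $X$ has a nested schedule such that

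- the root, which has no type yet, has rounded load $L$, and
- the other machines are nonempty and good, and $c_r$ of them have type $r$, for each $r$.

Write $U+V=\{u+v:u\in U,\ v\in V\}$, and let $e_r$ be the $r$-th unit vector. Distinguishing the last operation of the nested schedule shows that $D(X,L)$ is the union of the following sets.

1. **Start:** $\{\mathbf 0\}$, if $L=q(X)$.
2. **Add:** $D(X\setminus\{j\},\,L-q_j)$, for each $j\in X$ such that $q_j\le L$ and $X\setminus\{j\}$ is a box.
3. **Join:** $\big(D(X\setminus Y,\,L)+D(Y,L')+\{e_r\}\big)\cap C$, for each nonempty box $Y\subseteq X$ such that $X\setminus Y$ is a box, each type $r$, and each $L'\in I_r\cap\{1,\dots,n^2d\}$.

In the third line, the root of the schedule of $Y$ becomes an ordinary machine of type $r$. The condition on $L'$ says that this machine is nonempty and good.

We fill the table in order of increasing $|X|$, treating $L=0$ last for each $X$. This order is valid. The only terms that do not refer solely to smaller boxes are those with $Y=X$. Since $D(\emptyset,L)$ is empty for $L>0$, these terms matter only for $L=0$, and they refer to entries $D(X,L')$ with $L'>0$.

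### The algorithm and its correctness

Compute the table and look for a vector

$$
c\in D(J,0)\quad\text{such that}\quad c_r=m_r\ \text{ whenever }\ 0\notin I_r. \tag{$*$}
$$

If there is none, report that no feasible schedule exists. Otherwise, trace back through the table to recover a schedule for $c$. Its root has no jobs, since every $q_j\ge1$. Discard the root, leave the remaining $m_r-c_r$ machines of each type $r$ empty, and output the result.

In the output, the nonempty machines are good by the definition of $D$, and the empty ones are good by $(*)$. By (A), the output is as required.

Now suppose a feasible schedule exists. Delete its empty machines, add one new empty machine $a$, and apply Lemma 2 with root $a$. Job counts are preserved, so the root stays empty and the other machines stay nonempty. These machines are good by (B). Hence the vector $c$ counting their types lies in $D(J,0)$.

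If $c_r<m_r$, then a machine of type $r$ was empty in the feasible schedule, so $0\in[\ell_r,u_r]\subseteq I_r$. Thus $c$ satisfies $(*)$, and the algorithm does not report infeasibility.

### Running time

As in [1], the bound counts arithmetic on input numbers at unit cost. We need such arithmetic only for the initial sorting, scaling and rounding.

The table has $n^{O(d)}$ entries. Each is a union of $Kn^{O(d)}$ terms, and the cost of a term is dominated by computing one sum $U+V$ with $U,V\subseteq C$. Trying all pairs takes $|C|^2$ vector additions, which already proves the theorem for $K=1$.

For general $K$ we use the standard reduction to polynomial multiplication. Encode $c$ as the integer $\langle c\rangle$ with digits $c_1,\dots,c_K$ in the mixed radix $(2m_1+1,\dots,2m_K+1)$. Adding two vectors of $C$ produces no carries. So $U+V$ can be read off from the nonzero coefficients of

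$$
\Big(\sum_{u\in U}z^{\langle u\rangle}\Big)\Big(\sum_{v\in V}z^{\langle v\rangle}\Big).
$$

The degrees are less than $R=\prod_r(2m_r+1)$, so this takes time $R\log^{O(1)}R$. Since $\sum_r(2m_r+1)\le3m$, the AM–GM inequality gives $R\le(3m/K)^K$.

The traceback meets at most $n$ Add operations. It also meets at most $n$ Join operations, since each accounts for a different nonempty machine. Each operation is identified by trying all terms and, for a Join, all of the at most $R$ vectors in $D(Y,L')$.

Because $K^{O(1)}(3/K)^K$ is bounded by an absolute constant, the total time is at most

$$
n^{O(d)}\,K^{O(1)}\Big(\frac{3m}{K}\Big)^{K}\log^{O(1)}(3m)\;\le\;m^{K+1}\,n^{O(1/\varepsilon)} .
$$

The hidden constants do not depend on $K$. This proves Theorem 1. ∎
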